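\documentclass{article}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath}

\def\qed{\vrule height8pt width3pt depth0pt}
\def\cost{{\mbox{\rm cost}}}
\def\leaves{{\mbox{\tt leaves}}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{proof}{\noindent{\it Proof.} }{\qed\vskip0.05in}

\title{A short analysis of top-down hierarchical clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dasgupta showed that recursively taking $\alpha_n$-approximate sparsest cuts yields a hierarchical clustering whose cost is within a factor $(27/4)\,\alpha_n \ln n$ of optimal. We prove this in a few lines, with $6$ in place of $27/4$, using nothing about the optimal tree except the order of its leaves. One further lemma lets the same induction give the factor $6 \alpha_n \ln 3$, slightly below the $(27/4)\,\alpha_n$ obtained in later work.
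\end{abstract}

\section{Introduction}

A {\it hierarchical clustering} organizes $n$ data points as the leaves of a rooted tree, with the aim of keeping similar points together in small subtrees. Dasgupta~\cite{D16} made this aim precise with a cost function: each pair of points pays its similarity times the size of the smallest cluster containing both.

One natural way to build such a tree is to divide the data along a sparse cut and then treat each side in the same manner. The main algorithmic result of~\cite{D16} (Theorem~12 of the arXiv version) is that if every cut is within a factor $\alpha_n$ of the sparsest, then the resulting tree $T$ and an optimal tree $T^*$ satisfy
\begin{equation}
\cost(T) \ \leq \ \frac{27}{4} \, (\alpha_n \ln n) \, \cost(T^*) .
\label{eq:target}
\end{equation}

To prove a bound of this kind, one shows that each cluster met by the algorithm has a sparse cut. Existing proofs locate that cut by examining the sizes of the subtrees of $T^*$. Our observation is that there is no need to locate it. We write the leaves of $T^*$ in a row, discard the tree, and average over all the places where the row can be cut.

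After setting up notation (Section~\ref{sec:basics}), we use this idea to prove (\ref{eq:target}) with the constant $6$ (Section~\ref{sec:alg}). The argument consists of one sum and one short induction. As a supplement, which the proof of (\ref{eq:target}) does not depend on, we then show that $\ln n$ can be replaced by $\ln 3$ (Section~\ref{sec:nolog}). Neither proof relies on any cited result.

\subsection*{Related work}

We know of three earlier analyses of the algorithm. The original~\cite{D16} descends through $T^*$, collecting small subtrees until it has a cut with at least a third of the points on each side. To recurse, it restricts $T^*$ to the two sides of the algorithm's cut and compares the restricted trees with $T^*$, split by split.

The other two remove the logarithm. Cohen-Addad, Kanade, Mallmann-Trenn and Mathieu~\cite{CKMM19} also extract a balanced cut from $T^*$. They charge the algorithm's split to the edges of that cut and bound the total charge on each edge, obtaining the ratio $(27/4)\,\alpha_n$, the smallest previous ratio we are aware of. Charikar and Chatziafratis~\cite{CC17} obtain $8\alpha_n$. They decompose $T^*$ into one partition for each size threshold, charge every split to a range of thresholds, and check that the clusters charged to a given threshold are disjoint. Recent extensions continue to follow their scheme~\cite{TA26,KPW26}. The proof in Section~\ref{sec:alg} needs no balanced cut, restricted tree, size threshold or charging scheme. From~\cite{D16} it keeps the induction on cluster size, closed by the inequality $\ln(1-p) \leq -p$.

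Its other ingredients come from the study of {\it minimum linear arrangement}. That a tree costs at least as much as its leaf order was noted in~\cite{CC17}, where it serves to prove hardness of approximation. Summing over the prefixes of an ordering is a standard way to bound its length from below; compare the eigenvalue bound of Juvan and Mohar~\cite{JM92}. And recursive {\it balanced} cuts have long been known to approximate the best arrangement with an extra logarithmic factor~\cite{H89,LR99}. What we add is that these elementary facts suffice for Dasgupta's theorem, with arbitrarily unbalanced splits and with a better constant.

Section~\ref{sec:nolog} is closer to earlier work. It borrows the threshold partitions of~\cite{CC17} and their way of assigning a range of sizes to each split, and its induction is in the spirit of~\cite{CKMM19}. The gain in the constant comes from averaging over thresholds and counting triples of points. That count is a form of Dasgupta's formula for the cost of a clique; for the view of the cost function through triples, see~\cite{WW18}.

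\section{The cost function and the leaf order}
\label{sec:basics}

Let $G = (V,E,w)$ be an undirected graph on $n$ vertices with positive edge weights, and put $w_{ij} = 0$ when $\{i,j\}$ is not an edge. A {\it tree on $V$} is a rooted tree, binary or not, whose leaves are the elements of $V$. Writing $T[i \vee j]$ for the subtree at the lowest common ancestor of $i$ and $j$, its cost is
$$ \cost(T) \ = \ \sum_{\{i,j\} \subseteq V} w_{ij} \, |\leaves(T[i \vee j])| .$$
Here and below, $\{i,j\}$ ranges over unordered pairs of distinct points. For disjoint $A, B \subseteq V$, we let $w(A,B)$ be the total weight of the edges between $A$ and $B$.

\subsection{A tree costs at least as much as its leaf order}

Suppose the vertices have been numbered $1, \ldots, n$. Define the {\it length} of a set $S \subseteq V$ to be
$$ L(S) \ = \ \sum_{\{i,j\} \subseteq S} w_{ij} \, |i-j| .$$
Given any tree $T^*$ on $V$, we may number its leaves from left to right. Each subtree then occupies an interval, so $T^*[i \vee j]$ has more than $|i-j|$ leaves. For this numbering, therefore,
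\begin{equation}
L(V) \ \leq \ \cost(T^*) .
\label{eq:order}
\end{equation}

\subsection{Two examples}

Two cases worked out in~\cite{D16} show how much is given away in (\ref{eq:order}). On the complete graph with unit weights, a binary tree costs $(n^3-n)/3$, and every numbering has length half of that. On the path with unit weights, the natural numbering has length $n-1$, while the best tree costs $n \log_2 n + O(n)$. So a comparison with $L(V)$ must in general lose a logarithmic factor, which is just what (\ref{eq:target}) allows.

\section{Analysis of the greedy algorithm}
\label{sec:alg}

For $S \subseteq V$ with at least two points, the value of the {\it sparsest cut} of $S$ is
$$ \phi(S) \ = \ \min_{\emptyset \neq X \subsetneq S} \frac{w(X, S \setminus X)}{|X| \cdot |S \setminus X|} .$$
Let $(\alpha_n)$ be a positive nondecreasing sequence. The {\it greedy algorithm} starts from the cluster $V$. It splits each cluster $S$ that is not a singleton into nonempty sets $A$ and $B$, using any $\alpha_{|S|}$-approximation to the sparsest cut, and recurses on both. Every split thus has
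$$ w(A,B) \ \leq \ \alpha_n \, \phi(S) \, |A| \, |B| .$$
Call the resulting tree $T$. For a cluster $S$ of $T$, let $C(S)$ be the part of $\cost(T)$ paid by pairs inside $S$. Then $C(V) = \cost(T)$, singletons have $C(S) = 0$, and at each split,
\begin{equation}
C(S) \ = \ |S| \, w(A,B) + C(A) + C(B) .
\label{eq:split}
\end{equation}

We first check that a set of small length has a sparse cut.

\begin{lemma}
Under any numbering of $V$, every set $S$ of $m \geq 2$ vertices satisfies
$$ L(S) \ \geq \ \phi(S) \, \frac{m^3-m}{6} .$$
\label{lemma:prefix}
\end{lemma}
\begin{proof}
Let $S_k$ consist of the $k$ smallest elements of $S$. It separates two elements $i < j$ of $S$ only if $i \leq \max S_k < j$, which holds for at most $j-i$ values of $k$. Hence
$$ L(S) \ \geq \ \sum_{k=1}^{m-1} w(S_k, S \setminus S_k) \ \geq \ \phi(S) \sum_{k=1}^{m-1} k(m-k) \ = \ \phi(S) \, \frac{m^3-m}{6} ,$$
which is the stated bound.
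\end{proof}

Since $6 < 27/4$, the next statement contains (\ref{eq:target}).

\begin{thm}
Let $G$ be any graph on $n$ vertices with positive edge weights, and let $T$ be the output of the greedy algorithm. For every tree $T^*$ on $V$,
$$ \cost(T) \ \leq \ (6 \alpha_n \ln n) \, \cost(T^*) .$$
\label{thm:main}
\end{thm}
\begin{proof}
Number the vertices in the leaf order of $T^*$. By (\ref{eq:order}), it is enough to show that every cluster $S$ of $T$ has
$$ C(S) \ \leq \ 6 \alpha_n L(S) \ln |S| .$$
We use induction on $|S|$; for singletons, both sides are zero. Suppose $S$ is split into $A$ and $B$, of sizes $a \leq b$, and let $m = a+b$. By Lemma~\ref{lemma:prefix}, the split costs
$$ m \, w(A,B) \ \leq \ \alpha_n \phi(S) \, mab \ \leq \ 6 \alpha_n L(S) \, \frac{ab}{m^2-1} \ \leq \ 6 \alpha_n L(S) \ln \frac{m}{b} ,$$
because $ab/(m^2-1) \leq a/m \leq -\ln(1-a/m)$. Since $A$ and $B$ are disjoint, $L(A) + L(B) \leq L(S)$, so the inductive hypothesis gives
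$$ C(A) + C(B) \ \leq \ 6 \alpha_n L(S) \ln b .$$
Adding the last two displays and using (\ref{eq:split}) completes the induction.
\end{proof}

The induction works for every numbering. So $\cost(T)$ is in fact at most $6 \alpha_n \ln n$ times the length of a minimum linear arrangement, a benchmark that can be smaller than the optimal cost by a logarithmic factor.

\section{Removing the logarithm}
\label{sec:nolog}

The logarithm in Theorem~\ref{thm:main} arises because an edge contributes to $L(S)$ however large $S$ is. To remove it, we let an edge stop contributing once $S$ is much larger than the subtree of $T^*$ in which that edge is cut.

Fix any tree $T^*$ on $V$ and write $d_{ij} = |\leaves(T^*[i \vee j])|$. For real $x > 0$, define
$$ g_{ij}(x) \ = \ \max\left(0, \ \min\left(\frac{d_{ij}}{x}, 1\right) - \frac{1}{3}\right),
\qquad
L_x(S) \ = \ \sum_{\{i,j\} \subseteq S} w_{ij} \, g_{ij}(x) .$$
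Both are nonnegative and nonincreasing in $x$. Moreover,
\begin{equation}
\int_0^\infty g_{ij}(x) \, dx \ = \ \frac{2 d_{ij}}{3} + \int_{d_{ij}}^{3 d_{ij}} \left( \frac{d_{ij}}{x} - \frac{1}{3} \right) dx \ = \ d_{ij} \ln 3 .
\label{eq:integral}
\end{equation}
The following takes the place of Lemma~\ref{lemma:prefix}.

\begin{lemma}
Every set $S$ of $m \geq 2$ vertices satisfies
$$ L_m(S) \ \geq \ \phi(S) \, \frac{m(m-1)}{6} .$$
\label{lemma:levels}
\end{lemma}
\begin{proof}
All pairs in this proof lie in $S$. Subtrees that share a leaf are nested, so for any $t > 0$, the relation ``$i = j$ or $d_{ij} \leq t$'' is an equivalence on $S$. Sum the inequality $w(X, S \setminus X) \geq \phi(S) \, |X| \, |S \setminus X|$ over its classes $X$ and divide by two, to get
$$ \sum_{\{i,j\}} w_{ij} \, {\bf 1}(d_{ij} > t) \ \geq \ \phi(S) \sum_{\{i,j\}} {\bf 1}(d_{ij} > t) .$$
The integral of ${\bf 1}(d_{ij} > t)$ over $m/3 \leq t \leq m$ is $m \, g_{ij}(m)$. Therefore $L_m(S) \geq \phi(S) \sum_{\{i,j\}} g_{ij}(m)$, and it remains to show that the average of $g_{ij}(m)$ over the $\binom{m}{2}$ pairs is at least $1/3$.

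Now $\min(d_{ij}, m)$ is at least the number of points of $S$ in $T^*[i \vee j]$. These always include $i$ and $j$. In addition, given any three points, at least two of their three pairs are separated at the lowest common ancestor of the triple, and for each such pair the subtree includes the third point. Thus
$$ \sum_{\{i,j\}} \min(d_{ij}, m) \ \geq \ 2 \binom{m}{2} + 2 \binom{m}{3} \ = \ \frac{2(m+1)}{3} \binom{m}{2} .$$
So $\min(d_{ij}/m, 1)$ has average at least $2/3$, and $g_{ij}(m)$ has average at least $1/3$.
\end{proof}

\begin{thm}
In the setting of Theorem~\ref{thm:main},
$$ \cost(T) \ \leq \ (6 \alpha_n \ln 3) \, \cost(T^*) \ \leq \ 6.6 \, \alpha_n \, \cost(T^*) .$$
\label{thm:nolog}
\end{thm}
\begin{proof}
By (\ref{eq:integral}), we have $\int_0^\infty L_x(V) \, dx = (\ln 3) \, \cost(T^*)$. It is therefore enough to show that every cluster $S$ of $T$ has
$$ C(S) \ \leq \ 6 \alpha_n \int_0^{|S|} L_x(S) \, dx .$$
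This holds for singletons. Suppose, as before, that $S$ is split into $A$ and $B$, of sizes $a \leq b$, with $m = a+b$. Using Lemma~\ref{lemma:levels} with $b \leq m-1$, and then the monotonicity of $L_x$,
$$ m \, w(A,B) \ \leq \ \alpha_n \phi(S) \, mab \ \leq \ 6 \alpha_n \, a \, L_m(S) \ \leq \ 6 \alpha_n \int_b^m L_x(S) \, dx .$$
Since $L_x(A) + L_x(B) \leq L_x(S)$, the inductive hypothesis gives
$$ C(A) + C(B) \ \leq \ 6 \alpha_n \int_0^b L_x(S) \, dx .$$
Once again, we finish by adding the two bounds and using (\ref{eq:split}).
\end{proof}

\end{document}
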